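\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem*{coro}{Corollary}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\C}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{The Whitehead theorem for orbifolds via open covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of W.~Chen's Whitehead theorem for
orbispaces and orbifolds. It has two parts: (1) a lifting property which holds
for a point with isotropy and passes to unions of open sets, and (2) its
verification for finite cell complexes and for orbifolds. No triangulation,
exact sequence or mapping space is used. The proof applies equally to
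noncompact orbifolds and to locally linear topological orbifolds.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{C2} Chen developed a homotopy theory for the maps of orbispaces
introduced in \cite{C1}. Its main theorem extends that of Whitehead \cite{W}:
for orbispaces built from finitely many cells, and hence for compact smooth
orbifolds, weak homotopy equivalences and homotopy equivalences are the same.
The proof there goes through loop spaces, relative homotopy groups, covering
theory and mapping cylinders. To reach orbifolds it also needs triangulations
and complexes of groups.

The purpose of this paper is to prove the theorem directly. Maps of orbispaces
are defined by gluing over open covers, so we argue with open covers rather
than with cells. From \cite{C1,C2} we take only definitions, which we now
recall.

An orbispace $X$ is a locally connected \'etale groupoid whose orbit space is
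covered by local charts $U=\widehat U/G_U$. Here $\widehat U$ is connected,
$G_U$ is any discrete group, and the groupoid restricts to the action groupoid
on $\widehat U$. Every connected open subset $V$ of $U$ is again a chart, given
by a component $\widehat V$ of its preimage in $\widehat U$ and the stabilizer
of that component. Up to isomorphism this chart does not depend on $U$ (cf.\
\cite[\S 2.1]{C1}). Topological terms such as open or compact refer to the
orbit space. We write $B_G$ for a point with the trivial action of $G$, and put
$K(G)=B_G\times K$ for a space $K$. We set $I=[0,1]$.

\vspace{2mm}
\noindent{\bf Convention}\hspace{1.5mm}
A \emph{morphism} $Y\to X$ is a continuous groupoid homomorphism, defined after
passing to a cover of $Y$ by charts, which takes each of these charts $U$ into
a chart $W$ of $X$. Thus it is given on $U$ by a pair
$(f,\rho):(\widehat U,G_U)\to(\widehat W,G_W)$ with $f$ equivariant with
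respect to $\rho$. As in \cite{C2}, each $\rho$ is required to be injective. An
\emph{isomorphism} of morphisms is a continuous natural transformation over a
common refinement of the two covers. A \emph{map} is an isomorphism class of
morphisms. When we say that two morphisms agree on a subspace, or that one
extends another, an isomorphism is understood to be chosen.
\vspace{2mm}

A homotopy is a morphism $Y\times I\to X$, and $[[Y;X]]$ is the set of homotopy
classes of maps. We say that $Y$ is \emph{dominated} by $Y_0$ if $\Id_Y$ is
homotopic to a composition $Y\to Y_0\to Y$.

A base point of $X$ is a morphism $b:B_G\to X$. It is given by a chart $U_o$, a
point $\hat o\in\widehat{U_o}$ and an injection $\rho:G\to G_{\hat o}$. A
morphism $S^k(G)\to X$ is \emph{based} if it agrees with $b$ at a fixed point
$*\in S^k$. A homotopy is based if it agrees with the constant morphism $b$
along $*\times I$. Let $\pi_k(X,b)$ be the set of based homotopy classes. This
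is the set denoted by $\pi_k^{(G,\rho)}(X,\underline o)$ in
\cite{C2}.\footnote{There the agreement with $b$ is recorded by asking that a
neighborhood $N\times I$ of $*\times I$ be mapped into $\widehat{U_o}$ by a
single pair $(f,\rho)$ with $f(*\times I)=\hat o$. For a small disc $N$ this
can always be arranged, since $N\times I$ is simply connected.}

\begin{defi}
A map $\Phi:X\to X'$ is a weak homotopy equivalence if
$$
\Phi_*:[[B_G;X]]\to[[B_G;X']]\quad\text{and}\quad
\Phi_*:\pi_k(X,b)\to\pi_k(X',\Phi b)
$$
are bijective for all $G$, all $b:B_G\to X$ and all $k\ge 0$.
\end{defi}

For $k\geq 1$ the group law on $\pi_k$ is concatenation, which commutes with
$\Phi$. So the bijections are then group isomorphisms.

We consider two classes of orbispaces. The class $\C$ of \cite{C2} consists of
those obtained from a finite disjoint union of points $B_G$ by attaching
finitely many cells $D^k(G)$, with varying $G$, in order of dimension.
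Attachment is recalled in \S 3.2. Next, call a chart $U$ \emph{linear} if
$\widehat U$ is an open subset of a Euclidean space or half-space on which
$G_U$ acts through a finite group of orthogonal transformations. Call an
orbispace \emph{locally linear} if it is Hausdorff, second countable and
covered by linear charts. A smooth action of a finite group is linear in
suitable coordinates about a fixed point. Hence every smooth orbifold,
effective or not, is locally linear.

\begin{thm}\label{main}
Let $\Phi:X\to X'$ be a map of orbispaces.
\begin{itemize}
\item[(1)] If $\Phi$ is a weak homotopy equivalence, then
$\Phi_*:[[Y;X]]\to[[Y;X']]$ is bijective for every $Y$ which belongs to $\C$ or
is locally linear.
\item[(2)] Suppose that each of $X,X'$ belongs to $\C$ or is locally linear.
Then $\Phi$ is a homotopy equivalence exactly when it is a weak homotopy
equivalence.
\end{itemize}
\end{thm}

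\begin{coro}
For maps between smooth orbifolds, compact or not, homotopy equivalence and
weak homotopy equivalence coincide.
\end{coro}

These statements contain Theorem 1.6 of \cite{C2} and the Corollary in its
introduction. The hypothesis made there in (1), that $\Phi$ has a mapping
cylinder, is not needed. The other results of \cite{C2} are neither used nor
reproved.

We comment on earlier work. Gepner and Henriques \cite{GH} developed the
homotopy theory of cellular topological stacks. For finite isotropy groups,
Pardon proved a Whitehead theorem for orbi-CW-complexes
\cite[Proposition 3.7]{P}, which applies to compact orbifolds once they are
shown to have the homotopy type of such complexes \cite[Proposition 3.5]{P}.
Closest in spirit to our argument is the work of Clough, Cnossen and Linskens
\cite[\S 2]{CCL}. They show that equivalences of homotopy invariant sheaves on
separated differentiable stacks are detected on the objects $B_G$, by passing
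to linear charts and contracting these. Their passage to charts rests on the
hypercompleteness of an $\infty$-topos. Here it is done with a single cut-off
function (Lemma \ref{closure}), in a way which also covers $\C$ and yields
actual homotopies between maps.

The ingredients are classical. Our lifting property is a form of the homotopy
extension and lifting property HELP \cite[Chapters 9 and 10]{M}. Patching by a
cut-off function is in the manner of Dold \cite{D}, and Lemma \ref{bredon} is
the induction over open sets in Bredon \cite[Lemma V.9.5]{B}. Gluing along
closed subspaces is studied for topological stacks by Noohi \cite{N}, and Lemma
\ref{basept} is the textbook change of base point \cite[\S 4.1]{H}. We prove
each of these in the form in which it is used.

The paper is arranged as follows.
\begin{itemize}
\item[\S 2.1] Gluing of morphisms.
\item[\S 2.2] The lifting property.
\item[\S 2.3] Unions and domination.
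\item[\S 3.1] Locally linear orbispaces.
\item[\S 3.2] Attachment of a cell.
\item[\S 3.3] Homotopy equivalences.
\end{itemize}

\section{Lifting problems and open covers}

\subsection{Gluing of morphisms}

We say that morphisms \emph{glue} along a cover if two conditions hold.
Isomorphisms given on the pieces and equal on the overlaps come from a unique
global isomorphism. Morphisms given on the pieces, with isomorphisms on the
overlaps satisfying the cocycle condition, come from a global morphism.

\begin{lem}\label{glue}
Let $X,Y$ be orbispaces.
\begin{itemize}
\item[(1)] Morphisms $Y\to X$ glue along any open cover of $Y$.
\item[(2)] If a finite simplicial complex $K$ is the union of subcomplexes
$K_1,K_2$, then morphisms $Y\times K\to X$ glue along $Y\times K_1$ and
$Y\times K_2$.
\end{itemize}
\end{lem}

\begin{proof}
In charts, an isomorphism is a continuous function with values in a discrete
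group $G_W$. Continuous functions paste along open covers and along finite
closed covers. This settles the assertions about isomorphisms.

(1) The charts used on the various pieces together cover $Y$. The given
isomorphisms prescribe the homomorphism on arrows between charts from different
pieces, and the cocycle condition says that it respects composition.

(2) A glued morphism is unique up to a unique isomorphism. By (1) it therefore
suffices to construct it near each point $(y,t)$, and we may assume
$t\in K_1\cap K_2$. Fix a chart $W$ of $X$ containing the image of $(y,t)$.
Take a chart $U\ni y$ and an open conical neighborhood $N$ of $t$, so small
that the two morphisms are given by pairs
$$
(f_i,\rho_i):(\widehat U\times(N\cap K_i),G_U)\to(\widehat W,G_W),\qquad i=1,2.
$$
Since $\widehat U\times(N\cap K_1\cap K_2)$ is connected, the given isomorphism
is a single element $g\in G_W$. Thus $\rho_2=g\rho_1g^{-1}$, and $f_2=gf_1$ on
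the common domain. The pair $(gf_1\cup f_2,\rho_2)$ is the required morphism.
\end{proof}

In particular homotopies can be concatenated. Every closed cover used below has
the form in (2) after triangulating a ball, a sphere or a product of these.

\subsection{The lifting property}

Fix a morphism $\Phi:X\to X'$. For a pair of polyhedra $(K,L)$, a
\emph{$\Phi$-morphism on $Y\times(K,L)$} consists of morphisms
$$
v:Y\times K\to X',\qquad u:Y\times L\to X,
$$
together with an isomorphism $\Phi u\cong v|_{Y\times L}$. We say that $v$ is
lifted over $L$ by $u$. The $\Phi$-morphisms can be pulled back along morphisms
of pairs. They glue as in Lemma \ref{glue}, because each of their three
constituents does.

A \emph{split ball} is a triple $(B;D,F)$ homeomorphic to the closed
$(k+1)$-ball with its upper and lower boundary hemispheres, where $k\geq 0$.
Note that $D\cap F=\partial D$.

\begin{defn}
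A $k$-problem on $Y$ is a $\Phi$-morphism on $Y\times(D,\partial D)$, where $D$
is a $k$-disc. A solution is an extension of it to a $\Phi$-morphism on
$Y\times(B,F)$. We denote by $\LL$ the class of orbispaces $Y$ on which every
$k$-problem has a solution, for all $k\geq 0$.
\end{defn}

Any homeomorphism between the discs $D$ of two split balls extends to the
triples, by coning first over $F$ and then over $B$. So we are free to choose
the split ball containing $D$. Two choices are useful.
\begin{itemize}
\item[(a)] $B=D\times I$, with $D=D\times 0$ and
$F=\partial D\times I\cup D\times 1$. A solution is then a homotopy of
problems, from the given one to one which is lifted over all of $D$.
\item[(b)] $B$ is a cube, $F$ is one of its faces and $D$ is the union of the
other faces. This shows that if $(B;D,F)$ is a split ball, then so is
$$
(B\times I;\ D\times I\cup B\times\partial I,\ F\times I).\leqno(2.2.1)
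$$
\end{itemize}

\begin{lem}\label{bij}
If $Y\in\LL$, then $\Phi_*:[[Y;X]]\to[[Y;X']]$ is bijective.
\end{lem}

\begin{proof}
A morphism $v:Y\to X'$ is a $0$-problem, and a solution is a homotopy from $v$
to some $\Phi u$. A homotopy from $\Phi u_0$ to $\Phi u_1$ is a $1$-problem,
and the lift over the arc $F$ in a solution is a homotopy from $u_0$ to $u_1$.
\end{proof}

The next lemma is the only place where the hypothesis on homotopy groups is
used.

\begin{lem}\label{point}
If $\Phi$ is a weak homotopy equivalence, then $B_G\in\LL$ for every $G$.
\end{lem}

\begin{proof}
The $0$-problems are solvable because $[[B_G;X]]\to[[B_G;X']]$ is onto. Let
$(v,u)$ be a $k$-problem with $k\geq1$. Let $E$ be the unit ball in $\R^k$, and
take for $D$ the concentric ball of radius $\frac12$. Let
$c:E\to S^k=E/\partial E$ be the quotient map, with $*=c(\partial E)$. We
regard $D$ as a subset of $S^k$ and write $D'$ for the complementary closed
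disc.

Choose a point of $\partial D$, and let $b$ be the restriction of $u$ to it.
Contracting $D$ to this point turns $v$ into a based homotopy from $\Phi u$ to
the constant morphism $\Phi b$. Since $\Phi_*$ is injective on
$\pi_{k-1}(X,b)$, the morphism $u$ is homotopic to the constant morphism $b$.
Place this homotopy on a collar of $\partial D$ in $D'\setminus\{*\}$, and
place $b$ on the rest of $D'$. This extends $u$ to a morphism $u':D'(G)\to X$
which agrees with $b$ at $*$.

Now $v$ and $\Phi u'$ glue to a based morphism $S^k(G)\to X'$. Since $\Phi_*$
is surjective on $\pi_k$, there is a based homotopy $H$ from this morphism to
$\Phi z$, for some based $z:S^k(G)\to X$. The morphism
$H\circ(c\times\Id):(E\times I)(G)\to X'$ restricts to $v$ on $D\times0$. It is
lifted
\begin{itemize}
\item over $(E\setminus\operatorname{int}D)\times0$ by $u'\circ c$,
\item over $\partial E\times I$ by the constant morphism $b$,
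\item over $E\times 1$ by $z\circ c$.
\end{itemize}
These lifts agree on $\partial E\times\partial I$, because $u'$, $z$ and $H$
are based. They therefore glue to a lift over the union $F$ of the three sets,
and this lift extends $u$. As $(E\times I;D\times 0,F)$ is a split ball, we
have a solution.
\end{proof}

\subsection{Unions and domination}

The following properties of $\LL$ hold for any $\Phi$. The key one is (3): two
local solutions of a $k$-problem form a $(k+1)$-problem on the overlap, and a
solution of the latter interpolates between them.

\begin{lem}\label{closure}
An orbispace $Y$ belongs to $\LL$ in each of the following cases.
\begin{itemize}
\item[(1)] $Y$ is a disjoint union of open subspaces belonging to $\LL$.
\item[(2)] $Y$ is dominated by some $Y_0\in\LL$.
\item[(3)] $Y$ is normal, and $Y=U\cup V$ with $U,V$ open and
$U,V,U\cap V\in\LL$.
\end{itemize}
\end{lem}

\begin{proof}
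Let $a$ be a $k$-problem on $Y$.

(1) Solve $a$ on each piece separately.

(2) Let $i:Y\to Y_0$ and $r:Y_0\to Y$ satisfy $ri\simeq\Id_Y$. The problem
$r^*a$ on $Y_0$ has a solution, hence so does $i^*r^*a$. Pulling $a$ back along
a homotopy from $\Id_Y$ to $ri$ gives a homotopy of problems from $a$ to
$i^*r^*a$. Concatenating it with a solution of $i^*r^*a$ in the form (a) gives
a solution of $a$.

(3) Put $W=U\cap V$, and choose solutions $a_U,a_V$ of the restrictions of $a$
to $U,V$. Over $W$, place $a_U$ on $B\times 0$, place $a_V$ on $B\times1$, and
place the pull-back of $a$ on $D\times I$. These are glued along
$D\times\partial I$ by the isomorphisms which exhibit $a_U,a_V$ as solutions.
The result is a $(k+1)$-problem on $W$ for the split ball $(2.2.1)$. Let $a_W$
be a solution, defined on $W\times(B\times I,F\times I)$.

By Urysohn's lemma there is a continuous function $\lambda:Y\to I$ which is $0$
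on an open neighborhood $U_0$ of $Y\setminus V$ and $1$ on an open neighborhood
$V_1$ of $Y\setminus U$. Then $U_0\subset U$ and $V_1\subset V$ are disjoint,
and $Y=U_0\cup W\cup V_1$. Let $a_\lambda$ be the pull-back of $a_W$ along
$$
W\times B\to W\times B\times I,\qquad (w,x)\mapsto(w,x,\lambda(w)).
$$
It is a $\Phi$-morphism on $W\times(B,F)$. It agrees with $a_U$ over
$U_0\cap W$, with $a_V$ over $V_1\cap W$, and with $a$ on $W\times D$. Hence
$a_U|_{U_0}$, $a_\lambda$ and $a_V|_{V_1}$ glue to a $\Phi$-morphism on
$Y\times(B,F)$. The identifications of the three pieces with $a$ along $D$
coincide on the overlaps, by the construction of the $(k+1)$-problem. So the
glued $\Phi$-morphism solves $a$.
\end{proof}

\section{The Whitehead theorem}

In \S 3.1 and \S 3.2 we assume that $\Phi$ is a weak homotopy equivalence.

\subsection{Locally linear orbispaces}

We first extend Lemma \ref{closure}(3) from two open sets to a basis.

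\begin{lem}\label{bredon}
Let $Y$ be locally compact, Hausdorff and second countable. Suppose $Y$ has a
basis $\BB$ of open sets which is closed under intersection of two members and
is contained in $\LL$. Then $Y\in\LL$.
\end{lem}

\begin{proof}
The space $Y$ is metrizable, so its open subsets are normal. A union of $n$
members of $\BB$ lies in $\LL$, by Lemma \ref{closure}(3) and induction on $n$.
Indeed, the intersection of one member with a union of $n-1$ members is a union
of $n-1$ members.

Take a proper continuous function $\nu:Y\to[0,\infty)$. For each $n\geq 0$,
cover the compact set $\nu^{-1}[n,n+1]$ by finitely many members of $\BB$ lying
in $\nu^{-1}(n-\frac12,n+\frac32)$, and let $W_n$ be their union. Then $W_n$
and $W_n\cap W_{n+1}$ are finite unions of members of $\BB$, and
$W_m\cap W_n=\emptyset$ when $|m-n|\geq2$. By Lemma \ref{closure}(1), the sets
$$
U=\bigsqcup_{n\text{ even}}W_n,\qquad V=\bigsqcup_{n\text{ odd}}W_n,\qquad
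U\cap V=\bigsqcup_n\,(W_n\cap W_{n+1})
$$
belong to $\LL$. Hence so does $Y=U\cup V$.
\end{proof}

\begin{prop}\label{linear}
Every locally linear orbispace $Y$ belongs to $\LL$.
\end{prop}

\begin{proof}
Suppose first that $Y$ is an open subspace of a linear chart $U$. Let $\BB$
consist of the open subsets of $Y$ whose preimage in $\widehat U$ has convex
components. This family is closed under intersection. It is a basis, because a
sufficiently small ball about a point of $\widehat U$ is equal to or disjoint
from each of its translates.

A member of $\BB$ is a disjoint union of charts $C/H$, where $C$ is convex and
$H$ is its stabilizer. The barycenter of an $H$-orbit in $C$ is a fixed point,
and the linear contraction of $C$ to it is equivariant. So $C/H$ is dominated
by $B_H$. Lemmas \ref{point} and \ref{closure} give $\BB\subset\LL$, and Lemma
\ref{bredon} gives $Y\in\LL$.

For general $Y$, apply Lemma \ref{bredon} again, now to the basis of all open
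sets which are contained in a linear chart.
\end{proof}

\subsection{Attachment of a cell}

We recall from \cite[\S\S 3.1--3.2]{C2} what it means for $Y$ to be obtained
from a compact Hausdorff orbispace $Y'$ by attaching $D^k(G)$ along a map
$\phi:S^{k-1}(G)\to Y'$. The orbit space of $Y$ is the usual adjunction space,
which is again compact and Hausdorff. The orbispace $Y$ is the union of two
open subspaces.

The first is the interior $V\cong\R^k(G)$ of the cell. The second is the
complement $U$ of the center of the cell, and it has one chart for each chart
$W$ of $Y'$. Let $Z_W\to\widehat W$ be the $G_W$-map obtained by pulling $\phi$
back to $\widehat W$, that is, $Z_W=S^{k-1}(G)\times_{Y'}\widehat W$. The
corresponding chart of $U$ is the space
$$
\bigl(Z_W\times(0,1]\bigr)\cup\widehat W,\leqno(3.2.1)
$$
in which $Z_W\times 1$ is attached to $\widehat W$ by this map, with group
$G_W$. The group actions and the transition maps are induced by those on the
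spaces $Z_W$ and $\widehat W$, and they do not change the coordinate in
$(0,1]$.

\begin{prop}\label{cells}
$\C\subset\LL$.
\end{prop}

\begin{proof}
Disjoint unions of points $B_G$ belong to $\LL$ by Lemmas \ref{point} and
\ref{closure}(1). By induction on the number of cells, it suffices to show that
$Y'\in\LL$ implies $Y\in\LL$ in the situation above.

On each chart $(3.2.1)$, consider the homotopy
$$
([z,t],s)\mapsto[z,\,t+s(1-t)],\qquad (x,s)\mapsto x\quad(x\in\widehat W).
$$
These homotopies are equivariant and commute with the transition maps. They
therefore define a homotopy from $\Id_U$ to a morphism which factors through
$Y'$. So $U\in\LL$ by Lemma \ref{closure}(2). The subspaces $V\cong\R^k(G)$ and
$U\cap V\cong(\R^k\setminus 0)(G)$ are locally linear, since $G$ acts
trivially. They belong to $\LL$ by Proposition \ref{linear}. Lemma
\ref{closure}(3) now gives $Y\in\LL$.
\end{proof}

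\subsection{Homotopy equivalences}

One more lemma is needed for the easy direction of Theorem \ref{main}(2),
because a homotopy may move the base point.

\begin{lem}\label{basept}
If $e:X\to X$ is homotopic to $\Id_X$, then $e_*:\pi_k(X,b)\to\pi_k(X,eb)$ is
bijective for all $b$ and $k$.
\end{lem}

\begin{proof}
Fix a strong deformation retraction of $S^k\times I$ onto
$S^k\times0\cup *\times I$, and let $r$ be its final map. Let
$\gamma:I(G)\to X$ be a path from $b_0$ to $b_1$, and let $z:S^k(G)\to X$ be
based at $b_0$. Glue $z$ and $\gamma$, and define $\gamma\cdot z$ to be the
restriction of $(z\cup\gamma)\circ r$ to $S^k\times 1$. The same construction
applies to based homotopies of $z$. It thus defines a function
$\gamma_\#:\pi_k(X,b_0)\to\pi_k(X,b_1)$.

Let $Z$ be any homotopy from $z$ to $z'$ which agrees with $\gamma$ along
$*\times I$. Composing $Z$ with the deformation of $S^k\times1$ gives a based
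homotopy from $z'$ to $\gamma\cdot z$. That is,
$$
[z']=\gamma_\#[z].\leqno(3.3.1)
$$
Applying $(3.3.1)$ to the reverse of $(z\cup\gamma)\circ r$ gives
$\bar\gamma_\#\gamma_\#=\Id$, where $\bar\gamma$ is the reversed path. By
symmetry $\gamma_\#$ is bijective. Finally, let $H$ be a homotopy from $\Id_X$
to $e$. Applying $(3.3.1)$ to $Z=H\circ(z\times\Id)$ gives $e_*=\gamma_\#$ for
$\gamma=H\circ(b\times\Id)$.
\end{proof}

\vspace{2mm}
\noindent{\bf Proof of Theorem \ref{main}}
\vspace{1.5mm}

(1) By Propositions \ref{linear} and \ref{cells} we have $Y\in\LL$. Apply Lemma
\ref{bij}.

(2) Let $\Phi$ be a weak homotopy equivalence. Surjectivity in (1) for $Y=X'$
gives $\Psi:X'\to X$ with $\Phi\Psi\simeq\Id_{X'}$. Then
$\Phi\Psi\Phi\simeq\Phi$, so injectivity in (1) for $Y=X$ gives
$\Psi\Phi\simeq\Id_X$.

Conversely, let $\Phi$ have a homotopy inverse $\Psi$. Then $\Phi_*$ is
bijective on $[[B_G;X]]$, with inverse $\Psi_*$. In the sequence
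$$
\pi_k(X,b)\xrightarrow{\Phi_*}\pi_k(X',\Phi b)\xrightarrow{\Psi_*}
\pi_k(X,\Psi\Phi b)\xrightarrow{\Phi_*}\pi_k(X',\Phi\Psi\Phi b)
$$
both compositions of two consecutive arrows are bijective, by Lemma
\ref{basept}. Hence the middle arrow is bijective, and so is the first.
\hfill$\Box$

\vspace{2mm}
The Corollary follows, since smooth orbifolds are locally linear.

\end{document}
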